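\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\md}{mod}
\newcommand{\demph}[1]{{\sl #1}}

\title[Edmonds' problem in bounded modality]{A deterministic algorithm for Edmonds' problem on matrix spaces of bounded modality}
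\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edmonds' problem asks for a deterministic polynomial-time algorithm to find the largest rank in a linear space of matrices.
We give an algorithm whose running time is exponential only in the modality of the symmetry group of the space, which is the number of parameters on which its orbits of column vectors depend.
This solves the problem for all spaces of bounded modality, including spaces whose rank is smaller than their noncommutative rank.
\end{abstract}

\maketitle

\section*{Introduction}

Many questions in combinatorics and geometry ask for the rank of a general matrix in a given linear space $\calB$ of matrices.
Edmonds~\cite{Ed67} asked whether this rank can be computed efficiently.
A random matrix in $\calB$ attains it with high probability~\cite{Lo79}, so the difficulty is to dispense with randomness.
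Doing so for all spaces would imply circuit lower bounds~\cite{KI04}, and progress has come through special classes of spaces.

One line of work certifies small rank by a \demph{shrunk subspace}, which is a subspace $X$ with $\dim\calB X<\dim X$.
The best bound obtained in this way is the noncommutative rank~\cite{FR04}, and it can be computed in deterministic polynomial time~\cite{GGOW,IQS18}.
This solves Edmonds' problem whenever the two ranks agree, extending results of Gurvits~\cite{Gu04} and of Ivanyos, Karpinski, Qiao, and Santha~\cite{IKQS}.
They already differ for skew-symmetric $3\times3$ matrices.

Fewer exact algorithms go beyond the noncommutative rank.
The principal ones treat skew-symmetric generators of rank two, which is the setting of matchings and matroid parity~\cite{Lo89,Ge00,GI05}, related families of rank two~\cite{RW19}, and matrix Lie algebras~\cite{IMQ22}.
For arbitrary spaces, Bl\"aser, Jindal, and Pandey~\cite{BJP18} approximate the rank to within any fixed relative error.

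We give an exact algorithm governed by the symmetries of $\calB$, with no condition on the ranks of its generators.
The changes of basis that preserve $\calB$ form an algebraic group acting on column vectors.
Let $m$ be the modality of this action, so that $m=0$ exactly when there are finitely many orbits.
On rational input of length $L$, our algorithm finds a matrix of largest rank in time $L^{O(m+1)}$.
It is correct on every input, and it is given neither the group nor $m$.
It does not solve Edmonds' problem in general, as $m$ may be almost as large as the number of columns.

The closest earlier work is Geelen's matching algorithm~\cite{Ge00}.
That algorithm changes one variable of the Tutte matrix at a time, so as to increase either the rank or the support of the kernel.
We borrow its strategy, reading the size of a support as the dimension of a torus orbit.
Our stopping rule uses a vector bundle of pairs consisting of a matrix and a kernel vector of prescribed type, as in work of Schofield~\cite{Sc92} and Crawley-Boevey~\cite{CB96} on quivers.
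The additional ingredient is a slice transverse to the matrices whose kernels meet one orbit.
It suffices to search inside that slice, and at most $m{+}1$ of its coordinates are ever needed.

Section~\ref{S:spaces} describes symmetries and modality and reduces the problem to matrices with one-dimensional kernel.
Section~\ref{S:slices} studies the slices and deduces the algorithm.
Section~\ref{S:classes} gives classes of spaces to which it applies.
Section~\ref{S:limits} contains a variant and shows that a dense orbit cannot replace our hypothesis without solving the general problem.

\section{Matrix spaces and their symmetries}\label{S:spaces}

Let $B_1,\dotsc,B_N$ be linearly independent $r\times c$ rational matrices of total binary length $L$, and let $\calB$ be their complex span.
Write $\rank\calB$ for the largest rank of a matrix in $\calB$.
The \demph{nullity} of a matrix is the dimension of its kernel in $\C^c$.
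A space of matrices is \demph{singular} if it contains no injective matrix.

\subsection{Modality}

A pair $(P,Q)\in\GL(r,\C)\times\GL(c,\C)$ acts on matrices by $B\mapsto PBQ^{-1}$ and on vectors $x\in\C^c$ by $x\mapsto Qx$.
These actions preserve the bilinear equation $Bx=0$.
The \demph{symmetry group} $G(\calB)$ is the stabilizer of $\calB$.
As we are in characteristic zero, its Lie algebra is
\begin{equation}\label{Eq:Lie}
  \{(\eta,\xi)\mid \eta B_i-B_i\xi\in\calB\ \mbox{ for } i=1,\dotsc,N\}\,.
\end{equation}
These conditions are linear, so a rational basis of this Lie algebra can be computed in time polynomial in $L$.

Let $G$ be a closed subgroup of $G(\calB)$ with Lie algebra $\frg$.
Write $\frh$ for the set of second components $\xi$ of elements of $\frg$.
The orbit $Gx$ has tangent space $\frh x$ at $x$, and the sets
\[
   X_d\ :=\ \{x\in\C^c\mid \dim\frh x=d\}
\]
are locally closed and $G$-stable.
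The \demph{modality} of $G$~\cite{Vi86} is
\[
   \md(G)\ :=\ \max\{\dim X_d-d\mid X_d\neq\emptyset\}\,.
\]
It is zero if and only if $G$ has finitely many orbits on $\C^c$.
Set $\md(\calB):=\md(G(\calB))$.
Any subgroup of symmetries gives a bound on this number.

\begin{lemma}\label{L:subgroup}
If $G$ is a closed subgroup of $G(\calB)$, then $\md(\calB)\leq\md(G)$.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component of the set of vectors whose $G(\calB)$-orbit has dimension $d$.
On a dense open subset of $Y$, the $G$-orbits have a constant dimension $d'\leq d$.
Thus $\dim Y-d\leq\dim Y-d'\leq\md(G)$.
\end{proof}

\subsection{Bordering}

For $0\leq j<c$, let $\calB^{(j)}$ be the space of $(r{+}j)\times c$ matrices obtained by appending $j$ arbitrary rows to a matrix in $\calB$.
Its \demph{standard basis} consists of the matrices $B_i$ with zero rows appended, together with the matrix units in the new rows.
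An element $(P,Q)$ of $G(\calB)$ acts on $\calB^{(j)}$ through $(P\oplus I_j,Q)$, and its action on $\C^c$ is unchanged.

\begin{lemma}\label{L:border}
The space $\calB^{(j)}$ is singular if and only if every matrix in $\calB$ has nullity greater than $j$.
\end{lemma}

\begin{proof}
Appending a row lowers the nullity by at most one.
If the nullity is positive, then appending a suitable coordinate row lowers it by exactly one.
\end{proof}

Suppose that $B\in\calB$ has nullity $j{+}1$.
Appending $j$ suitable coordinate rows gives a matrix $A\in\calB^{(j)}$ of nullity one.
If $\calB^{(j)}$ is singular, then $B$ has largest rank in $\calB$.
Otherwise, the first $r$ rows of any injective matrix in $\calB^{(j)}$ form a matrix in $\calB$ of larger rank than $B$.
It therefore suffices, starting from $A$, to find an injective matrix or to prove that there is none.

\section{Transverse slices}\label{S:slices}

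Fix $j$, set $\calC:=\calB^{(j)}$, and let $G$ be a closed subgroup of $G(\calB)$.
We may assume that $G$ is connected, as this changes neither $\frh$ nor $\md(G)$.
Let $A\in\calC$ have nullity one, with kernel spanned by $x$.
Set
\[
   d\ :=\ \dim\frh x\qquad\mbox{and}\qquad e\ :=\ \dim\calC x\,,
\]
where $\calC x:=\{Cx\mid C\in\calC\}$.
We call $d+e$ the \demph{height} of $A$.
It is at most $2c+r$.
A matrix in $\calC$ is an \demph{improvement} of $A$ if it is injective, or if it has nullity one and larger height.

\subsection{Stationary slices}

Given $C_1,\dotsc,C_k\in\calC$, consider the \demph{slice}
\[
   A(t)\ :=\ A+t_1C_1+\dotsb+t_kC_k\,,\qquad t\in\C^k\,.
\]
Choose $c{-}1$ linearly independent rows of $A$, and let $x(t)$ be the vector of signed maximal minors of the corresponding rows of $A(t)$.
Its entries are polynomials of degree at most $c{-}1$.
Whenever $x(t)\neq0$, it spans the kernel of those rows.
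In particular, we may take $x=x(0)$.

The slice is \demph{stationary} if, for all $t\in\C^k$,
\begin{equation}\label{Eq:stationary}
   A(t)\,x(t)\ =\ 0\,,\qquad \dim\frh x(t)\ \leq\ d\,,\qquad\mbox{and}\qquad \dim\calC x(t)\ \leq\ e\,.
\end{equation}
The slice with $k=0$ is stationary.
For a stationary slice, semicontinuity of rank shows that
\begin{equation}\label{Eq:U}
   U\ :=\ \{t\in\C^k\mid x(t)\neq0\,,\ \dim\frh x(t)=d\,,\ \dim\calC x(t)=e\}
\end{equation}
is a Zariski open neighborhood of $0$.
Set $D:=c\,(2c+r+1)$.

\begin{lemma}\label{L:grid}
If a slice is not stationary, then $A(t)$ is an improvement of $A$ for some $t\in\{0,1,\dotsc,D\}^k$.
\end{lemma}

\begin{proof}
We use that a nonzero polynomial of degree at most $D$ cannot vanish on all of $\{0,\dotsc,D\}^k$.
Let $p(t)$ be an entry of $x(t)$ with $p(0)\neq0$.

Suppose first that some entry $f(t)$ of $A(t)x(t)$ is a nonzero polynomial.
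Then $pf$ is nonzero and has degree at most $2c-1\leq D$.
At a point where $pf$ does not vanish, the kernel of $A(t)$ lies in the line spanned by $x(t)$ and does not contain $x(t)$.
Thus $A(t)$ is injective there.

Now suppose that $A(t)x(t)$ is identically zero.
Applying bases of $\frh$ and $\calC$ to $x(t)$ gives two polynomial matrices whose column spans are $\frh x(t)$ and $\calC x(t)$.
Let $d'$ and $e'$ be their ranks for general $t$.
Then $d\leq d'\leq c$ and $e\leq e'\leq r+c$.
As the slice is not stationary, $d'+e'>d+e$.

Choose nonzero minors $f$ and $g$ of these two matrices, of sizes $d'$ and $e'$, where a minor of size zero is $1$.
The product $pfg$ has degree at most $(c{-}1)(1+d'+e')\leq D$.
At a point where it does not vanish, $A(t)$ has nullity one and height $d'+e'$.
\end{proof}

\subsection{Choosing the slice}

There are two ways to move $A$ that evidently preserve a nonzero kernel.
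We may add an element of $\calC_x:=\{C\in\calC\mid Cx=0\}$, or we may apply an element of $G$.
The tangent vectors to the second kind of motion form the space $\frg\cdot A=\{\eta A-A\xi\mid(\eta,\xi)\in\frg\}$, where $\eta$ is extended by zero to the appended rows.
Define
\begin{equation}\label{Eq:T}
   \calT\ :=\ \{C\in\calC\mid Cx\in A\frh x\}\,.
\end{equation}

\begin{lemma}\label{L:T}
We have $\calT=\calC_x+\frg\cdot A$.
\end{lemma}

\begin{proof}
Since $Ax=0$, we have $(\eta A-A\xi)x=-A\xi x$, so the right side lies in $\calT$.
Conversely, suppose that $Cx=A\xi x$ with $(\eta,\xi)\in\frg$.
Then $C+(\eta A-A\xi)$ lies in $\calC$ and annihilates $x$.
\end{proof}

Choose elements $C_1,\dotsc,C_q$ of the standard basis of $\calC$ whose images form a basis of $\calC/\calT$.
For $0\leq k\leq q$, let $\Pi_k$ be the slice given by $C_1,\dotsc,C_k$.
Although $q$ may be large, only small slices $\Pi_k$ can be stationary.

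\begin{lemma}\label{L:bound}
If\/ $\Pi_k$ is stationary, then $k\leq\md(G)$.
\end{lemma}

\begin{proof}
Let $x_i$ be the partial derivative of $x(t)$ with respect to $t_i$ at $t=0$.
Differentiating the identity $A(t)x(t)=0$ gives
\[
    C_i\,x+A\,x_i\ =\ 0\qquad\mbox{for } i=1,\dotsc,k\,.
\]
If $\sum a_ix_i\in\frh x$, then $(\sum a_iC_i)x\in A\frh x$.
This says that $\sum a_iC_i\in\calT$, so every $a_i$ is zero.
Thus $x_1,\dotsc,x_k$ are linearly independent modulo $\frh x$.

With $U$ as in~\eqref{Eq:U}, consider the morphism
\[
   G\times U\ \longrightarrow\ \C^c\,,\qquad ((P,Q),t)\ \longmapsto\ Q\,x(t)\,.
\]
Its domain is smooth and irreducible, and its image lies in $X_d$.
The image of its differential at $(1,0)$ is spanned by $\frh x$ and $x_1,\dotsc,x_k$, and so has dimension $d+k$.
Therefore $\dim X_d\geq d+k$.
\end{proof}

If the full transverse slice is stationary, it certifies that the whole space is singular.

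\begin{lemma}\label{L:certificate}
If\/ $\Pi_q$ is stationary, then $\calC$ is singular.
\end{lemma}

\begin{proof}
For $t\in U$, the linear map $C\mapsto Cx(t)$ on $\calC$ has constant rank $e$.
Hence
\[
    E\ :=\ \{(t,C)\in U\times\calC\mid C\,x(t)=0\}
\]
is a vector bundle over $U$, and so it is smooth and irreducible.
By~\eqref{Eq:stationary}, it has the section $t\mapsto(t,A(t))$.
Consider the morphism
\[
   \pi\ \colon\ G\times E\ \longrightarrow\ \calC\,,\qquad (g,t,C)\ \longmapsto\ g\cdot C\,.
\]
Every matrix in its image has a nonzero kernel, as $g\cdot C$ annihilates $g\cdot x(t)$.

We compute the differential of $\pi$ at $(1,0,A)$.
Varying $g$ gives $\frg\cdot A$, varying $C$ in the fiber over $0$ gives $\calC_x$, and moving along the section gives $C_1,\dotsc,C_q$.
By Lemma~\ref{L:T}, these span $\calC$.
Thus the image of $\pi$ is dense in $\calC$.
Since having a nonzero kernel is a closed condition, it holds on all of $\calC$.
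\end{proof}

\subsection{The algorithm}

Take $G$ to be the identity component of $G(\calB)$, and compute $\frh$ from~\eqref{Eq:Lie}.
Starting with $B=0$, proceed as follows.
\begin{enumerate}
\item If $B$ is injective, return it.
      Otherwise, let $j{+}1$ be its nullity, and append $j$ coordinate rows to obtain a matrix $A\in\calC=\calB^{(j)}$ of nullity one.

\item Compute the kernel of $A$, the space $\calT$ of~\eqref{Eq:T}, and the matrices $C_1,\dotsc,C_q$.

\item For $k=1,\dotsc,q$ in turn, examine the matrices $A+t_1C_1+\dotsb+t_kC_k$ with $t\in\{0,\dotsc,D\}^k$, stopping at the first improvement $A'$ of $A$.
      If there is none, return $B$.

\item If $A'$ is injective, replace $B$ by the first $r$ rows of $A'$ and go to Step~(1).
      Otherwise, replace $A$ by $A'$ and go to Step~(2).
\end{enumerate}

The preceding lemmas give our main result.

\begin{theorem}\label{Th:main}
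Let $\calB$ be a space of $r\times c$ matrices given by a rational basis $B_1,\dotsc,B_N$ of length $L$.
Set $m:=\md(\calB)$ and $D:=c(2c+r+1)$.
This deterministic algorithm returns a matrix $\sum z_iB_i$ of largest rank in $\calB$, with integer coefficients $0\leq z_i\leq D^2$, using at most
\[
    (D+1)^{m+1}\cdot L^{O(1)}
\]
bit operations.
In particular, it runs in polynomial time on spaces of bounded modality.
\end{theorem}

\begin{proof}
A matrix returned in Step~(1) has rank $c$.
If the algorithm returns in Step~(3), then $\Pi_q$ is stationary by Lemma~\ref{L:grid}, and so $\calB^{(j)}$ is singular by Lemma~\ref{L:certificate}.
By Lemma~\ref{L:border}, every matrix in $\calB$ then has nullity at least $j{+}1$, which is the nullity of $B$.
Thus the output has largest rank.

Each return to Step~(1) lowers the nullity of $B$, so Step~(1) passes to Step~(2) at most $c$ times.
Between consecutive visits to Step~(1), each return to Step~(2) raises the height of $A$, which lies between $0$ and $2c+r$.
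Hence Step~(3) is executed at most $D$ times.
Each execution adds an integer between $0$ and $D$ to each coordinate of $A$ in the standard basis.
This proves the bound on the $z_i$, and it shows that every matrix examined has binary length polynomial in $L$.

By Lemma~\ref{L:bound}, either $q\leq m$ or $\Pi_{m+1}$ is not stationary.
In the second case, Lemma~\ref{L:grid} shows that Step~(3) finds an improvement with $k\leq m{+}1$.
So each execution of Step~(3) examines at most $(m{+}1)(D{+}1)^{m+1}$ matrices.
Steps~(1) and~(2), and the computation of the nullity and height of a matrix, are linear algebra over $\Q$ and take time $L^{O(1)}$.
The bound follows, as $m\leq c$ and $D\leq L^{O(1)}$.
\end{proof}

\begin{remark}\label{R:subgroup}
The same proof applies when the algorithm uses any closed subgroup $G$ of $G(\calB)$, with $\md(G)$ in place of $m$.
We may also run it on $\calB$ and on its transpose simultaneously.
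Then $m$ is replaced by the smaller of the modalities on column vectors and on row vectors.
\hfill{$\diamond$}
\end{remark}

\begin{example}
Let $\calB$ consist of the matrices
\[
   \left(\begin{array}{ccc} z_1&z_2&0\\ 0&z_1&z_3\\ z_4&0&0\end{array}\right),
\]
whose determinant is $z_2z_3z_4$.
Use the diagonal symmetries, for which $\frh$ consists of all diagonal matrices.
Begin at $z=(1,0,0,0)$, where the kernel is spanned by $(0,0,1)^T$.
No change of one or two variables raises the rank.

Here $\calT=\{z_3=0\}$, and setting $z_3=1$ changes the kernel vector to $(0,-1,1)^T$.
Next $\calT=\{z_2=0\}$, and setting $z_2=1$ changes it to $(1,-1,1)^T$.
Each change raises the height.
Finally $\calT=\{z_4=0\}$, and setting $z_4=1$ gives an invertible matrix.

For the space $\calB$ of skew-symmetric $3\times3$ matrices, $\frh$ consists of all matrices.
Any nonzero $A\in\calB$ has nullity one, and $A\frh x$ is the plane orthogonal to $x$.
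This plane contains $\calB x$, so $q=0$, and Lemma~\ref{L:certificate} certifies that $\calB$ is singular.
\hfill{$\diamond$}
\end{example}

\section{Spaces of small modality}\label{S:classes}

To apply Theorem~\ref{Th:main}, it is enough by Lemma~\ref{L:subgroup} to exhibit some symmetries.
We do this for tori and for products of classical groups.

\subsection{Graded spaces}

A \demph{grading} of $\calB$ assigns degrees $a_i$, $b_j$, and $w_\ell$ in a lattice $\Z^n$ to the rows, columns, and basis matrices, so that $a_i=w_\ell+b_j$ whenever the $(i,j)$-entry of $B_\ell$ is nonzero.
The values of these entries are unrestricted, and many rows or basis matrices may have the same degree.

\begin{corollary}\label{C:graded}
If $\calB$ has a grading whose column degrees span a lattice of rank $c-m$, then a matrix of largest rank in $\calB$ can be found deterministically in time $L^{O(m+1)}$.
\end{corollary}

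\begin{proof}
For $s\in(\C^*)^n$, let $P$ and $Q$ be the diagonal matrices with entries $s^{a_i}$ and $s^{b_j}$.
Then $PB_\ell Q^{-1}=s^{w_\ell}B_\ell$, so these pairs form a torus in $G(\calB)$.
The vectors with support $S$ form a variety of dimension $\#S$.
On it, the orbits have dimension equal to the rank of $\{b_j\mid j\in S\}$, which is at least $\#S-m$.
So the torus has modality at most $m$.
\end{proof}

\begin{example}
Let $\calE$ be a set of $k$-element subsets of $\{1,\dotsc,n\}$, and consider the alternating tensors
\[
    \omega\ =\ \sum_{S\in\calE}z_S\,e_S\ \in\ \wedge^k\C^n\,.
\]
Contraction with $\omega$ is a linear map $(\C^n)^*\to\wedge^{k-1}\C^n$.
Its rank is the least dimension of a subspace $V$ with $\omega\in\wedge^kV$.
Give each row and each variable the indicator vector of its index set as its degree, and give column $j$ the degree $-e_j$.
Corollary~\ref{C:graded} applies with $m=0$, so the general rank can be computed in time polynomial in $n$ and $\#\calE$.
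This remains true if the signs in the matrix are replaced by arbitrary rational numbers, counted in the input length.
When $k=2$, the contraction is the Tutte matrix of a graph, and we recover the setting of~\cite{Ge00}.

Now let $k\geq3$ and $n=k+1$, and let $\calE$ consist of all $k$-element subsets.
Hodge duality identifies the contractions with the maps $x\mapsto u\wedge x$ from $\C^n$ to $\wedge^2\C^n$.
Every nonzero matrix in this space has rank $k$, so it has no generators of rank one or two.
It also has no shrunk subspace, since $\dim\calB x=k$ for $x\neq0$ and $\dim\calB\C^n=\binom n2\geq n$.
Thus its noncommutative rank is $k+1$, while its rank is $k$.
\hfill{$\diamond$}
\end{example}

\subsection{Systems of Sylvester equations}

Fix a quiver, with vector spaces $V_v$ and $W_v$ at each vertex $v$.
For representations $V=(V_a)$ and $W=(W_a)$ on these spaces, $\Hom(V,W)$ is the kernel of the map
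\begin{equation}\label{Eq:Sylvester}
   (X_v\colon V_v\to W_v)_v\ \longmapsto\ (X_{v'}V_a-W_aX_v)_{a\colon v\to v'}\,,
\end{equation}
which depends linearly on the pair $(V,W)$.

We allow $V$ to carry more structure.
Suppose that some vertices are matched in disjoint pairs $\{v,v^*\}$ with $V_{v^*}=(V_v)^*$, and that at some of the remaining vertices $V_v$ has a nondegenerate symmetric or skew-symmetric form.
Let $K\subset\prod_v\GL(V_v)$ be the subgroup preserving these pairings and forms.
The orthogonal and symplectic representations of Derksen and Weyman~\cite{DW02} form $K$-stable linear spaces of representations.

\begin{corollary}
Let $V$ range over a $K$-stable linear space of representations, given by a rational basis, and let $W$ range over all representations on the spaces $W_v$.
A pair $(V,W)$ minimizing $\dim\Hom(V,W)$ can be found in deterministic polynomial time, when the dimensions are given in unary.
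\end{corollary}

\begin{proof}
The group $K\times\prod_v\GL(W_v)$ acts by symmetries on the space of maps~\eqref{Eq:Sylvester}.
Its action on the tuples $(X_v)$ is a product of actions of three kinds.

At an unmatched vertex without a form, the orbit of $X_v$ is determined by its rank.
At a vertex with a form, it is determined by the orbit of $\ker X_v$ under the isometry group, and there are finitely many of these by Witt's Theorem.
For a matched pair, $(X_v,X_{v^*})$ is a representation $(W_{v^*})^*\to V_v\to W_v$ of a quiver of type $A_3$, and there are finitely many isomorphism classes of these.
Thus the modality is zero, and Theorem~\ref{Th:main} applies.
\end{proof}

\section{Beyond bounded modality}\label{S:limits}

Symmetry was used in Section~\ref{S:slices} to place a kernel vector in a smooth family.
If suitable smooth families exist for another reason, the modality plays no role.
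For each $e$, give the locally closed set
\[
    Y_e\ :=\ \{x\in\C^c\smallsetminus\{0\}\mid\dim\calB x=e\}
\]
its reduced structure.

\begin{proposition}
There is a deterministic polynomial-time algorithm that finds a matrix of largest rank in every rational matrix space $\calB$ for which all the varieties $Y_e$ are smooth.
\end{proposition}

\begin{proof}
Use the trivial group, so that $d=0$.
Replace Steps~(2) and~(3) by a search for an improvement among the matrices $A+tC$, where $C$ runs over the standard basis of $\calC=\calB^{(j)}$ and $t\in\{0,\dotsc,D\}$.
The bounds on the number of steps and on the coefficients are unchanged, so this takes polynomial time.

Suppose that there is no improvement.
By Lemma~\ref{L:grid}, each of these lines is a stationary slice.
For $y\neq0$ we have $\dim\calC y=\dim\calB y+j$.
Hence
\[
    E'\ :=\ \{(y,C)\in Y_{e-j}\times\calC\mid Cy=0\}
\]
is a vector bundle over $Y_{e-j}$, and so it is smooth.
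Each stationary line lifts, near $t=0$, to a curve $(x(t),A+tC)$ in $E'$ through $(x,A)$.
The projection $E'\to\calC$ thus has surjective differential at $(x,A)$, and its image is dense.
Therefore $\calC$ is singular, and $B$ has largest rank by Lemma~\ref{L:border}.
\end{proof}

Unlike Theorem~\ref{Th:main}, this variant relies on its hypothesis for correctness.
We close by showing that it matters that modality controls all orbits, and not only the general one.

\begin{proposition}
Edmonds' problem reduces in polynomial time to its special case in which the symmetry group has a dense orbit on both column vectors and row vectors.
\end{proposition}

\begin{proof}
Let $n:=\max\{r,c\}$.
The space $\calB\otimes I_n$ has rank $n\cdot\rank\calB$, and its symmetries include $(I_r\otimes g,I_c\otimes g)$ for $g\in\GL(n,\C)$.
The elements of $\C^c\otimes\C^n=\Mat_{c\times n}(\C)$ of rank $c$ form one dense orbit of this subgroup.
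The same argument applies to row vectors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJP18}
M.~Bl\"aser, G.~Jindal, and A.~Pandey, \emph{A deterministic PTAS for the commutative rank of matrix spaces}, Theory Comput. \textbf{14} (2018).

\bibitem{CB96}
W.~Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem{DW02}
H.~Derksen and J.~Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. \textbf{94} (2002).

\bibitem{Ed67}
J.~Edmonds, \emph{Systems of distinct representatives and linear algebra}, J. Res. Nat. Bur. Standards \textbf{71B} (1967).

\bibitem{FR04}
M.~Fortin and C.~Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004).

\bibitem{GGOW}
A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson, \emph{Operator scaling: theory and applications}, Found. Comput. Math. \textbf{20} (2020).

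\bibitem{Ge00}
J.~F. Geelen, \emph{An algebraic matching algorithm}, Combinatorica \textbf{20} (2000).

\bibitem{GI05}
J.~F. Geelen and S.~Iwata, \emph{Matroid matching via mixed skew-symmetric matrices}, Combinatorica \textbf{25} (2005).

\bibitem{Gu04}
L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004).

\bibitem{IKQS}
G.~Ivanyos, M.~Karpinski, Y.~Qiao, and M.~Santha, \emph{Generalized Wong sequences and their applications to Edmonds' problems}, J. Comput. System Sci. \textbf{81} (2015).

\bibitem{IMQ22}
G.~Ivanyos, T.~Mittal, and Y.~Qiao, \emph{Symbolic determinant identity testing and non-commutative ranks of matrix Lie algebras}, Innovations in Theoretical Computer Science (ITCS), 2022.

\bibitem{IQS18}
G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018).

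\bibitem{KI04}
V.~Kabanets and R.~Impagliazzo, \emph{Derandomizing polynomial identity tests means proving circuit lower bounds}, Comput. Complexity \textbf{13} (2004).

\bibitem{Lo79}
L.~Lov\'asz, \emph{On determinants, matchings, and random algorithms}, Fundamentals of Computation Theory (FCT), 1979.

\bibitem{Lo89}
L.~Lov\'asz, \emph{Singular spaces of matrices and their application in combinatorics}, Bol. Soc. Brasil. Mat. \textbf{20} (1989).

\bibitem{RW19}
O.~E. Raz and A.~Wigderson, \emph{Subspace arrangements, graph rigidity and derandomization through submodular optimization}, arXiv:1901.09423.

\bibitem{Sc92}
A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992).

\bibitem{Vi86}
\`E.~B. Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986).

\end{thebibliography}

\end{document}
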